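# A short proof of Billig's theorem on the twisted Heisenberg–Virasoro algebra at level zero

Claude

*Autonomous unpublished manuscript*

*Abstract.* Billig determined the irreducible quotients of the level zero Verma modules over the twisted Heisenberg–Virasoro algebra. We derive his theorem in full from the Poincaré–Birkhoff–Witt theorem, by counting the zeros on the diagonal of a triangular matrix.

## Introduction.

This note concerns the twisted Heisenberg–Virasoro algebra $\mathcal L$, a central extension of the Lie algebra of operators $f(t)\frac{d}{dt}+g(t)$ with Laurent polynomial coefficients. Arbarello, De Concini, Kac and Procesi [ACKP] found a determinant formula for its Verma modules and described the irreducible highest weight modules of non-zero level. Billig [B] treated level zero with non-zero twist. He showed that the maximal submodule of a Verma module is then either zero or generated by one singular vector (Theorem 1 below).

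The proof in [B] takes both the irreducibility criterion and the existence of the singular vector from the determinant formula. It then finds the leading term of that vector, builds a basis of the quotient, and rules out new singular vectors in the quotient, treating two cases in parallel. Adamović and Radobolja [AR1], [AR2] later obtained explicit singular vectors from free fields, but they rely on [B] for the irreducible characters.

The proof given here needs neither the determinant formula nor any of these three steps. We sort monomials by one integer, the number of factors $L$ minus the number of factors $I$. Two short inductions show that the matrix pairing positive monomials with negative ones is then triangular. The zeros on its diagonal produce the singular vector. They also give an upper bound on the size of the maximal submodule, and the submodule generated by the singular vector attains this bound. The only outside input is the Poincaré–Birkhoff–Witt (PBW) theorem, with its corollary that an enveloping algebra has no zero divisors.

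Several ingredients have appeared before. The idea of treating $L(n)$ and $I(-n)$ as a Heisenberg pair is Billig's. For the related algebra $W(2,2)$, Zhang and Dong [ZD, Section 2] made Gram matrices triangular by ordering partitions. They deduced an irreducibility criterion and a basis of the irreducible vacuum module. Xu [X, Section 3] obtained an irreducibility criterion for the deformed Heisenberg–Virasoro algebras in the same way. Our ordering is closest to that of Bagchi, Saha and Zodinmawia [BSZ, Appendix A], who make the Gram matrix of the BMS algebra triangular by comparing the numbers of the two kinds of generators and breaking ties with further rules. What this note adds is a brief proof of triangularity for $\mathcal L$, with no ties to break, and the dimension count that turns it into the whole of Billig's theorem.

## 1. The Lie algebra and its Verma modules.

The complex Lie algebra $\mathcal L$ has a basis consisting of $L(n),I(n)$ for $n\in\mathbb Z$ and three central elements $C_L,C_{LI},C_I$. Its relations are

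$$[L(n),L(m)]=(n-m)L(n+m)+\delta_{n,-m}\frac{n^3-n}{12}C_L,\tag{1.1}$$

$$[L(n),I(m)]=-mI(n+m)-\delta_{n,-m}(n^2+n)C_{LI},\tag{1.2}$$

$$[I(n),I(m)]=n\,\delta_{n,-m}C_I.\tag{1.3}$$

In particular $I(0)$ is central too. Give $L(n)$ and $I(n)$ degree $n$, and give $C_L,C_{LI},C_I$ degree $0$. The sign of the degree splits the algebra as $\mathcal L=\mathcal L_-\oplus\mathcal L_0\oplus\mathcal L_+$.

The Verma module $M=M(h,h_I,c_L,c_{LI},c_I)$ is induced from a line $\mathbb C\mathbf 1$ which is killed by $\mathcal L_+$ and on which $L(0),I(0),C_L,C_{LI},C_I$ act by the complex numbers $h,h_I,c_L,c_{LI},c_I$. The number $c_I$ is the *level*. By the PBW theorem, $M$ is a free $U(\mathcal L_-)$-module with generator $\mathbf 1$.

We have $M=\bigoplus_{n\ge0}M_n$, where $L(0)$ acts on $M_n$ by $h+n$. Thus every element of $\mathcal L_0$ acts on each $M_n$ by a scalar. Put $M_n=0$ for $n<0$. The character of $M$ is

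$$\operatorname{char}M=\sum_n(\dim M_n)\,q^n=\prod_{j\ge1}(1-q^j)^{-2},$$

and characters of quotients are defined in the same way. A *singular vector* is a non-zero homogeneous vector killed by $\mathcal L_+$.

Every submodule of $M$ is graded by $L(0)$, and it is proper exactly when it meets $M_0=\mathbb C\mathbf 1$ trivially. Hence the sum $J=\bigoplus J_n$ of all proper submodules is proper, and $M/J$ is irreducible. We now express $J_n$ as the kernel of a matrix.

Call the elements $L(n),I(n)$ with $n\ne0$ *letters*, positive or negative according to the sign of $n$. A *word* $W$ is a finite sequence of letters, acting on $M$ as their product. Write $\langle W\rangle\mathbf 1$ for the component of $W\mathbf 1$ in $M_0$. Then $\langle W\rangle=0$ if $W$ ends with a positive letter or begins with a negative one. Put

$$L(n)^*=I(-n),\qquad I(n)^*=L(-n),\qquad (x_1\cdots x_k)^*=x_k^*\cdots x_1^* .$$

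This is only an operation on words, and it is not required to respect the bracket.

Fix any total order on the negative letters. A *monomial* is a non-decreasing word in these letters, possibly empty. Let $\mathcal B_n$ be the set of monomials of degree $-n$. By the PBW theorem, $\{w\mathbf 1\mid w\in\mathcal B_n\}$ is a basis of $M_n$, and $\{u^*\mid u\in\mathcal B_n\}$ is a basis of the degree $n$ part $U_n(\mathcal L_+)$ of $U(\mathcal L_+)$. Form the square matrix

$$G_n=\big(\langle u^*w\rangle\big)_{u,w\in\mathcal B_n},$$

with rows indexed by $u$ and columns by $w$.

A vector $f\in M_n$ generates the submodule $U(\mathcal L_-)U(\mathcal L_0)U(\mathcal L_+)f$, whose part in $M_0$ is $U_n(\mathcal L_+)f$. So $f\in J$ if and only if $u^*f=0$ for all $u\in\mathcal B_n$. In our basis of $M_n$ this says

$$J_n=\ker G_n.\tag{1.4}$$

## 2. The irreducible quotients at level zero.

**Theorem 1** (Billig). *Consider $M=M(h,h_I,c_L,c_{LI},0)$ with $c_{LI}\ne0$.*

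*(a) The module $M$ is irreducible whenever $h_I/c_{LI}\notin\mathbb Z$ or $h_I/c_{LI}=1$.*

*(b) Suppose that $h_I/c_{LI}\in\mathbb Z\setminus\{1\}$, and put $p=|h_I/c_{LI}-1|$. Then $M_p$ contains a singular vector $v$, the quotient $L=M/U(\mathcal L_-)v$ is irreducible, and*

$$\operatorname{char}L=(1-q^p)\prod_{j\ge1}(1-q^j)^{-2}.$$

**Proof.** We first show, in two lemmas, that $G_n$ is triangular. Both parts of the theorem are then read off from its diagonal.

For each letter $x$, the bracket $[x^*,x]$ is central by (1.2), so it acts on $M$ by a scalar $a(x)$. With $\rho=h_I/c_{LI}-1$ we get

$$a(I(-n))=n\,c_{LI}(\rho-n),\qquad a(L(-n))=n\,c_{LI}(\rho+n).\tag{2.1}$$

Define the *charge* $\chi(W)$ of a word to be its number of letters $L(\cdot)$ minus its number of letters $I(\cdot)$. Exchanging two adjacent letters $y,x$ in a word $W=XyxY$ gives

$$\langle XyxY\rangle=\langle XxyY\rangle+\langle X[y,x]Y\rangle .$$

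The last term, which we call the *correction*, obeys the following rule.

* **(E1)** If $y=x^*$, the correction is $a(x)\langle XY\rangle$. The word $XY$ is shorter than $W$ and has the same charge.
* **(E2)** If $y\ne x^*$, the correction is zero or a multiple of $\langle W'\rangle$, where the word $W'$ is shorter than $W$ and has strictly smaller charge.

Rule (E1) follows from the definition of $a(x)$. To check (E2), look at (1.1)–(1.3). Two letters $I$ commute on $M$, because $c_I=0$. The bracket of an $L$ and an $I$ whose degrees are not opposite is a multiple of one letter $I$, so the charge drops by $1$. The bracket of two letters $L$ is either a multiple of one letter $L$, or an element of $\mathcal L_0$, which acts on the homogeneous vector $Y\mathbf 1$ by a scalar. The charge then drops by $1$ or $2$ respectively.

**Lemma 2.** *If $\chi(W)<0$, then $\langle W\rangle=0$.*

**Proof.** Use induction on the length of $W$. All corrections involve shorter words of negative charge, so they vanish. Hence $\langle W\rangle$ does not depend on the order of the letters. The word $W$ is not empty, since $\chi(W)\neq0$. Take any one of its letters, and move it to the right end if it is positive or to the left end if it is negative. This gives $\langle W\rangle=0$. ∎

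**Lemma 3.** *Let $u,w$ be monomials with $\chi(w)\le\chi(u)$, and let $m_x$ be the number of times the negative letter $x$ occurs in $w$. Then*

$$\langle u^*w\rangle=\delta_{u,w}\prod_{x:\,m_x>0} m_x!\;a(x)^{m_x}.\tag{2.2}$$

**Proof.** Use induction on the length of $u$. The claim is clear when $u$ is empty. Otherwise write $u=xu_1$, so that $u^*w=u_1^*\,x^*\,w$, and move $x^*$ to the right through $w$ until it kills $\mathbf 1$.

Since $\chi(u^*w)=\chi(w)-\chi(u)\le0$, all corrections of type (E2) vanish by Lemma 2. There is one correction of type (E1) for each occurrence of $x$ in $w$. So if $m_x=0$, both sides of (2.2) are zero. If $m_x>0$, then

$$\langle u^*w\rangle=m_x\,a(x)\,\langle u_1^*w_1\rangle,$$

where $w_1$ is $w$ with one $x$ deleted. The monomials $u_1,w_1$ satisfy $\chi(w_1)\le\chi(u_1)$, and they are equal exactly when $u=w$. The induction hypothesis now gives (2.2). ∎

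List $\mathcal B_n$ in any order of non-decreasing charge. By Lemma 3, $G_n$ is upper triangular, and its diagonal entry at $w$ is zero exactly when $w$ contains a letter $x$ with $a(x)=0$.

In part (a), $\rho$ is not a non-zero integer, so (2.1) gives $a(x)\neq0$ for every negative letter $x$. Thus every $G_n$ is invertible, and $J=0$ by (1.4). This proves (a).

In part (b), exactly one negative letter $z$ has $a(z)=0$, namely $z=I(-p)$ if $\rho=p$ and $z=L(-p)$ if $\rho=-p$. Deleting one $z$ is a bijection from the monomials in $\mathcal B_n$ that contain $z$ onto $\mathcal B_{n-p}$. Hence $G_n$ has exactly $\dim M_{n-p}$ zeros on its diagonal. Removing the rows and columns through these zeros leaves an invertible triangular matrix. By (1.4),

$$\dim J_n\le\dim M_{n-p}\qquad\text{for all }n.\tag{2.3}$$

In particular $J_n=0$ for $n<p$. The triangular matrix $G_p$ has a zero on its diagonal, so there is a non-zero vector $v\in J_p$. It is singular, because $\mathcal L_+v\subset\bigoplus_{n<p}J_n=0$.

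Let $V=U(\mathcal L_-)v\subset J$. Since $M$ is free over $U(\mathcal L_-)$ and this algebra has no zero divisors, the map $g\mapsto gv$ is injective on $U(\mathcal L_-)$. Therefore $\dim(V\cap M_n)=\dim M_{n-p}$ for all $n$, and (2.3) forces $V=J$. So $L=M/V$ is irreducible, and $\operatorname{char}L=(1-q^p)\operatorname{char}M$. This proves Theorem 1. ∎

**Example.** For $\mathcal B_1=\{I(-1),L(-1)\}$ the rows correspond to $L(1)$ and $I(1)$, and

$$G_1=\begin{pmatrix}h_I-2c_{LI}&2h\\0&h_I\end{pmatrix}.$$

The kernel is spanned by $I(-1)\mathbf 1$ when $h_I=2c_{LI}$, and by $\big(L(-1)+\frac{h}{c_{LI}}I(-1)\big)\mathbf 1$ when $h_I=0$. These are the two singular vectors displayed in [B].

**Remarks.** (i) Every singular vector in $M_p$ lies in $J_p$, which is a line by (2.3). So $v$ is unique up to a scalar. It generates $V$ freely over $U(\mathcal L_-)$, so $V\cong M(h+p,h_I,c_L,c_{LI},0)$ and $L$ is a quotient of two Verma modules.

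(ii) The level zero determinant formula of [ACKP], which is the starting point of [B], also follows from Lemma 3. A given letter of degree $-r$ occurs at least $s$ times in exactly $\dim M_{n-rs}$ monomials of $\mathcal B_n$. Multiplying the diagonal entries (2.2) and using (2.1), we obtain

$$\det G_n=K_n\prod_{r,s\ge1,\ rs\le n}\Big[\big(h_I-(1+r)c_{LI}\big)\big(h_I-(1-r)c_{LI}\big)\Big]^{\dim M_{n-rs}},$$

where $K_n$ is a positive integer depending only on $n$.
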